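\documentclass[twocolumn,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Identification of Baryon Flavor Multiplets from the Mass Spectrum Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the flavor contents of the hyperons in an isolated $SU(6)$ 70-plet are fixed by the baryon masses, up to finitely many alternatives. The $SU(3)$-symmetric forces are arbitrary, and the symmetry breaking may be any central two-body interaction. In the absence of spin mixing, nine $N$, $\Delta$, $\Lambda$, and $\Sigma$ masses suffice, and at most one solution lies in the range of physical interest. From the published spectrum of the Goldstone-boson-exchange quark model we obtain contents of 73\%, 94\%, and 97\% for the lowest negative-parity $\Lambda$, $\Sigma$, and $\Xi$. Its wave functions give 71\%, 94\%, and 97\%. Applied to measured masses, the method yields a complete classification of the $[70,1^-]$ multiplet that does not depend on the choice of a hyperfine interaction.
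\end{abstract}

\maketitle

\section{Introduction}

Some years ago Melde, Plessas, and Sengl (MPS) sorted the low-lying baryons into $SU(3)$ multiplets by means of relativistic constituent quark models (RCQMs)~\cite{MPS}. They used Goldstone-boson-exchange (GBE)~\cite{GBE} and one-gluon-exchange (OGE)~\cite{OGE} dynamics, and they computed singlet, octet, and decuplet probabilities from the GBE wave functions. Since then $\Sigma(1560)$ has been dropped from the listings, $\Sigma(1620)$ has been downgraded, and $\Sigma(1940)\frac32^-$ has been renamed $\Sigma(1910)$. The updated classification by Klempt et al.~\cite{Klempt} again takes its flavor contents from two particular models~\cite{IK,Bonn}.

It is desirable to obtain these contents without choosing a model. Flavor symmetry alone~\cite{Samios,GP} does not constrain them through the $N$, $\Delta$, $\Lambda$, and $\Sigma$ masses. It needs decay data or the poorly known $\Xi$ and $\Omega$ spectra. Two-body mass operators have long been fitted to the negative-parity baryons~\cite{GR,HD}. The $1/N_c$ analysis of ref.~\cite{GSS} fits four symmetry-breaking operators and gives relations among traces of mass matrices. Fernando and Goity noted that masses fix the mixing angles only if some operators are excluded, and they suggested excluding the three-body ones~\cite{FG}. Pirjol and Schat treated the general two-body force, but only for nonstrange baryons, where no flavor mixing occurs~\cite{PS}.

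The present work solves this inverse problem for the flavor mixing. We exclude only those $SU(3)$-breaking terms that are noncentral or involve all three quarks. The mixing matrix elements then turn out to be fixed linear combinations of the diagonal mass shifts, and the flavor contents follow from the spectrum. The GBE and OGE interactions are two members of the class covered.

The next section defines the mass operator, and the third derives its hyperon matrices. In the fourth section we invert the spectrum and test the result against the MPS calculation. The fifth contains the classification of the observed resonances. All numbers are obtained by elementary arithmetic from published masses.

\section{Relativistic Quark Models}

\subsection{Mass operator of a 70-plet}

In an RCQM the baryon masses are the eigenvalues of a rest-frame operator $H_0+V$, where $H_0$ is independent of spin and flavor. Consider an isolated level of $H_0$ with orbital angular momentum $L$, whose wave functions form a mixed-symmetric doublet $(\lambda,\rho)$. Here $\lambda$ is even and $\rho$ is odd under the exchange $P_{12}$. This level carries the multiplets ${}^21$, ${}^28$, ${}^48$, and ${}^210$, with the superscript denoting $2S+1$. On this space we take
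\begin{equation}
M=M_0+W,\qquad W=\sum_{i<j}W_{ij},
\label{eq:M}
\end{equation}
with the following properties.

(i) $M_0$ is invariant under rotations and $SU(3)$, and otherwise arbitrary. It may contain spin-orbit, tensor, and three-quark forces.

(ii) $W_{ij}$ acts on the spins and flavors of quarks $i$ and $j$ only, and in any way on the doublet. It commutes with $\vec L$, $\vec S$, isospin, and strangeness. Permutations carry the $W_{ij}$ into each other.

Time-reversal invariance makes all matrices real. One-body terms, such as the mass dependence of the kinetic energy, are included in (ii). We do not require $W$ to be small compared with the splittings of $M_0$, nor to be of octet type.

On a nonstrange pair, isospin invariance gives $W_{ij}=A_{ij}+B_{ij}P^F_{ij}$, where $P^F_{ij}$ exchanges the flavors. The same expression for three flavors is $SU(3)$ invariant and can be moved into $M_0$. Hence we may assume that $W_{ij}$ vanishes on nonstrange pairs.

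\subsection{GBE and OGE dynamics}

For both RCQMs of ref.~\cite{MPS}, the projection of $H_0+V$ onto the 70-plet has the form~(\ref{eq:M}), whatever the parameters. If $V$ is scaled by $g$, this projection gives the masses up to $O(g^2)$ and the flavor contents of nondegenerate levels up to $O(g)$~\cite{Kato}.

Equation~(\ref{eq:M}) also accommodates much of the higher-order effective mass operator. Repeated interactions within one pair again satisfy (ii), and all $SU(3)$-symmetric terms belong to $M_0$. What is omitted are symmetry-breaking terms that involve the spins or flavors of all three quarks. The results of the next two sections are exact for Eq.~(\ref{eq:M}). Their accuracy for the full RCQMs is examined in section~\ref{sec:test}.

\section{Baryon Spectra}

\subsection{$\Lambda$ and $\Sigma$ mass matrices}

A totally symmetric $uds$ state is determined by its orbital-spin component $f$ in which quarks 1, 2, 3 have the flavors $u,d,s$. Exchanging the flavors of two quarks acts on $f$ as the orbital-spin exchange $P_{ij}$. Thus $\Sigma$ and $\Lambda$ correspond to $P_{12}=+1$ and $-1$. Decuplet, octet, and singlet correspond to symmetric, mixed, and antisymmetric $f$.

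In this representation $W_{12}=0$. The flavor-exchange part of $W_{13}$ contains $P_{13}$, which is an orbital matrix times $(1+\vec\sigma_1\!\cdot\vec\sigma_3)/2$. Therefore $W_{13}$ acts as
\begin{equation}
G_{31}=X+Y\,\vec\sigma_1\!\cdot\vec\sigma_3 ,
\label{eq:G}
\end{equation}
with real symmetric matrices $X,Y$ on the doublet. Every choice of $X,Y$ is allowed by (ii). Adding $G_{32}=P_{12}G_{31}P_{12}$ gives
\begin{multline}
W=\begin{pmatrix}b_\lambda&0\\0&b_\rho\end{pmatrix}
+\begin{pmatrix}k_\lambda&0\\0&k_\rho\end{pmatrix}(\vec\sigma_1+\vec\sigma_2)\cdot\vec\sigma_3\\
+\begin{pmatrix}0&k\\k&0\end{pmatrix}(\vec\sigma_1-\vec\sigma_2)\cdot\vec\sigma_3 .
\end{multline}
Only five parameters remain.

Let $\chi^\lambda$ and $\chi^\rho$ be the $S=\frac12$ spin states with pair spin 1 and 0. The operator $(\vec\sigma_1+\vec\sigma_2)\cdot\vec\sigma_3$ equals $-4$ on $\chi^\lambda$, $0$ on $\chi^\rho$, and $2$ for $S=\frac32$. The operator $(\vec\sigma_1-\vec\sigma_2)\cdot\vec\sigma_3$ only connects $\chi^\lambda$ with $\chi^\rho$. We write $\kappa$ for $k$ times this matrix element. In the bases $(\lambda\chi^\lambda,\rho\chi^\rho)$ and $(\lambda\chi^\rho,\rho\chi^\lambda)$, respectively,
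\begin{equation}
W_\Sigma=\begin{pmatrix}b_\lambda-4k_\lambda&\kappa\\ \kappa&b_\rho\end{pmatrix},\quad
W_\Lambda=\begin{pmatrix}b_\lambda&\kappa\\ \kappa&b_\rho-4k_\rho\end{pmatrix}.
\end{equation}
For $S=\frac32$ the $\Sigma$ is the $\lambda$ mode and the $\Lambda$ is the $\rho$ mode. The $S=\frac12$ flavor eigenstates are
\begin{align}
|\Sigma_{10}\rangle,\,|\Sigma_8\rangle&=(\rho\chi^\rho\pm\lambda\chi^\lambda)/\sqrt2,\nonumber\\
|\Lambda_8\rangle,\,|\Lambda_1\rangle&=(\rho\chi^\lambda\pm\lambda\chi^\rho)/\sqrt2 .
\end{align}

Denote the expectation values of $W$ in $\Lambda_8$, $\Sigma_8$, $\Sigma_{10}$ by $x_\Lambda$, $x_\Sigma$, $x_{10}$, and those for $S=\frac32$ by $y_\Lambda$, $y_\Sigma$. Denote the singlet-octet and octet-decuplet elements by $m_\Lambda$ and $m_\Sigma$. With $b=(b_\rho+b_\lambda)/2$ and $d=(b_\rho-b_\lambda)/2$ one finds
\begin{align}
x_\Lambda&=b-2k_\rho+\kappa, & y_\Lambda&=b+d+2k_\rho,\nonumber\\
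x_\Sigma&=b-2k_\lambda-\kappa, & y_\Sigma&=b-d+2k_\lambda,\nonumber\\
x_{10}&=b-2k_\lambda+\kappa, &&\nonumber\\
m_\Lambda&=d-2k_\rho, & m_\Sigma&=d+2k_\lambda .
\end{align}
Substitution verifies the two central relations
\begin{align}
4m_\Sigma&=3(x_\Lambda+y_\Lambda)-(x_\Sigma+y_\Sigma)-4x_{10},\label{eq:R1}\\
2(m_\Lambda-m_\Sigma)&=x_\Lambda+x_\Sigma-y_\Lambda-y_\Sigma .\label{eq:R2}
\end{align}
\emph{Both mixing elements are thus fixed by the diagonal shifts.}

There are no further constraints. Any five shifts can be realized: $2\kappa=x_{10}-x_\Sigma$ and $4b=x_\Lambda+x_\Sigma+y_\Lambda+y_\Sigma$ fix $\kappa$ and $b$, and then $k_\lambda$, $k_\rho$, $d$ follow. The diagonal singlet element is free, because $M_0$ is arbitrary. Equations~(\ref{eq:R1}) and~(\ref{eq:R2}) are the 70-plet counterparts of the known ground-state relation $2\Sigma^*+\Sigma-3\Lambda=2(\Delta-N)$~\cite{FRT,DGG}.

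\subsection{$\Xi$ and $\Omega$ mass matrices}

Define $G_{ij}$ by permuting Eq.~(\ref{eq:G}), and let $D_i=\sum_{j\ne i}G_{ij}$. Put $U_{12}=W^{ss}_{12}-G_{12}-G_{21}$, where $W^{ss}_{12}$ is the action of $W_{12}$ on two strange quarks. Then
\begin{align}
W(uds)&=D_3,\qquad W(ssu)=D-D_3+U_{12},\nonumber\\
W(sss)&=D+U_{12}+U_{13}+U_{23},
\end{align}
with $D=D_1+D_2+D_3$.

The operator $D$ commutes with all permutations. On each irreducible representation it therefore equals three times the average of $D_3$. This is $3x_{10}$ for ${}^210$, $\frac32(x_\Lambda+x_\Sigma)$ for ${}^28$, and $\frac32(y_\Lambda+y_\Sigma)$ for ${}^48$. On states even under $P_{12}$, the operator $U_{12}$ takes one value $w_1$ for pair spin 1 and another, $w_0$, for pair spin 0. With $w=(w_0+w_1)/2$ we obtain
\begin{align}
x_\Xi&=\tfrac12(3x_\Lambda+x_\Sigma)+w, & x_{\Xi,10}&=2x_{10}+w,\nonumber\\
y_\Xi&=\tfrac12(3y_\Lambda+y_\Sigma)+w_1, & x_\Omega&=3x_{10}+3w,\nonumber\\
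m_\Xi&=-m_\Sigma+\tfrac12(w_0-w_1).&&
\label{eq:xi}
\end{align}
For octet-type breaking $w_0=w_1=0$, and the Gell-Mann--Okubo and equal-spacing rules are recovered.

\section{Flavor Content from the Masses}

\subsection{Without spin mixing}
\label{sec:nomix}

Suppose first that $M_0$ does not mix ${}^28$ with ${}^48$, as in the GBE and OGE RCQMs. Let $N,\Delta,\Lambda_\pm,\Sigma_\pm$ be the $S=\frac12$ masses at a given $J$, with $\Lambda_-<\Lambda_+$ and $\Sigma_-<\Sigma_+$. Let $N',\Lambda',\Sigma'$ be the $S=\frac32$ masses at $J=L+\frac32$. These nine masses give
\begin{gather}
y_\Lambda=\Lambda'-N',\qquad y_\Sigma=\Sigma'-N',\nonumber\\
t_\Lambda=\tfrac12(\Lambda_++\Lambda_-),\qquad r_\Lambda=\tfrac12(\Lambda_+-\Lambda_-),
\end{gather}
and likewise $t_\Sigma$, $r_\Sigma$.

Write the diagonal elements of $M$ as $t_\Lambda\mp c_\Lambda$ for $\Lambda_1,\Lambda_8$ and $t_\Sigma\mp c_\Sigma$ for $\Sigma_8,\Sigma_{10}$. Then
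\begin{gather}
x_\Lambda=t_\Lambda+c_\Lambda-N,\qquad x_\Sigma=t_\Sigma-c_\Sigma-N,\nonumber\\
x_{10}=t_\Sigma+c_\Sigma-\Delta .
\label{eq:x}
\end{gather}
The singlet content of $\Lambda_-$ and the octet content of $\Sigma_-$ are
\begin{equation}
\alpha_\Lambda=\tfrac12(1+c_\Lambda/r_\Lambda),\qquad
\alpha_\Sigma=\tfrac12(1+c_\Sigma/r_\Sigma).
\end{equation}

Three times Eq.~(\ref{eq:R2}) minus Eq.~(\ref{eq:R1}) reads $3m_\Lambda-5m_\Sigma=2(x_\Sigma+x_{10})-3y_\Lambda-y_\Sigma$. We insert Eq.~(\ref{eq:x}) here and in Eq.~(\ref{eq:R2}), and add the eigenvalue conditions:
\begin{gather}
3m_\Lambda-5m_\Sigma=P,\label{eq:P}\\
c_\Lambda-c_\Sigma-2(m_\Lambda-m_\Sigma)=Q,\label{eq:Q}\\
c_\Lambda^2+m_\Lambda^2=r_\Lambda^2,\qquad c_\Sigma^2+m_\Sigma^2=r_\Sigma^2 .\label{eq:circ}
\end{gather}
The right-hand sides contain only masses, since
\begin{align}
P&=4t_\Sigma-2N-2\Delta-3y_\Lambda-y_\Sigma,\nonumber\\
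Q&=2N+y_\Lambda+y_\Sigma-t_\Lambda-t_\Sigma .
\end{align}
This leads to our main result.

\emph{Nine masses belong to an operator~(\ref{eq:M}) without spin mixing if and only if Eqs.~(\ref{eq:P})--(\ref{eq:circ}) have a real solution. There are at most four solutions. At most one of them satisfies}
\begin{equation}
\alpha_\Lambda>\tfrac12,\qquad \alpha_\Sigma>\tfrac45,\qquad m_\Lambda\ge0 .
\label{eq:dom}
\end{equation}

Necessity has just been shown. Conversely, a solution defines five shifts through Eq.~(\ref{eq:x}) and $y_\Lambda,y_\Sigma$. These are realized by some $W$, whose mixing elements are the given ones by Eqs.~(\ref{eq:R1}) and~(\ref{eq:R2}). The singlet eigenvalue of $M_0$ can then be adjusted to give the diagonal element $t_\Lambda-c_\Lambda$.

To count the solutions, use Eqs.~(\ref{eq:P}) and~(\ref{eq:Q}) to write
\begin{equation}
m_\Sigma=\tfrac15(3m_\Lambda-P),\quad
c_\Sigma=c_\Lambda-\tfrac45m_\Lambda-Q-\tfrac25P .
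\end{equation}
The difference of the two equations~(\ref{eq:circ}) is then a conic in the $(c_\Lambda,m_\Lambda)$ plane with quadratic part proportional to $c_\Lambda m_\Lambda$. It meets the circle $c_\Lambda^2+m_\Lambda^2=r_\Lambda^2$ in at most four points.

For uniqueness, take $m_\Sigma$ as the variable, with $m_\Lambda=(P+5m_\Sigma)/3$. The conditions~(\ref{eq:dom}) select the positive roots for $c_\Lambda$ and $c_\Sigma$. They also require $0\le m_\Lambda<r_\Lambda$ and $|m_\Sigma|<\frac45r_\Sigma$, which defines an interval. On this interval $m_\Sigma/c_\Sigma<\frac43$. The left-hand side of Eq.~(\ref{eq:Q}) therefore has the derivative
\begin{equation}
-\frac53\,\frac{m_\Lambda}{c_\Lambda}+\frac{m_\Sigma}{c_\Sigma}-\frac43<0 ,
\label{eq:der}
\end{equation}
and it takes the value $Q$ at most once. This completes the proof.

The condition $m_\Lambda\ge0$ means that the $\lambda$ mode of the $\Lambda$ does not lie above its $\rho$ mode. Once a solution is chosen, Eq.~(\ref{eq:xi}) gives the whole $\Xi$ and $\Omega$ sector in terms of $w_0$ and $w_1$.

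\subsection{With spin mixing}
\label{sec:mix}

Now let $L\ge1$ and $J=L\pm\frac12$, and allow an element $\beta$ of $M_0$ between ${}^28$ and ${}^48$. The data are $y_\Lambda$, $y_\Sigma$, the $\Delta$ mass, two nucleon masses $N_1\le N_2$, and three distinct masses $E_k$ for each of $\Lambda$ and $\Sigma$. \emph{These data also leave only finitely many sets of flavor contents.}

Let $u$ be the diagonal ${}^48$ element of the nucleon matrix, so that $\beta^2=(u-N_1)(N_2-u)$. If $\beta=0$, there are two choices for $u$. For each of them the $S=\frac32$ levels split off and the preceding subsection applies.

Assume $\beta\ne0$. In the order (singlet or decuplet, ${}^28$, ${}^48$) each hyperon matrix is tridiagonal,
\begin{equation}
\begin{pmatrix}A&m&0\\ m&B&\beta\\0&\beta&C\end{pmatrix},\qquad C=u+y ,
\label{eq:tri}
\end{equation}
where $y$ stands for $y_\Lambda$ or $y_\Sigma$. Recovering it is a simple inverse problem for a Jacobi matrix~\cite{Hoch}. The characteristic polynomial $p(E)=\prod_k(E-E_k)$ satisfies $p(C)=\beta^2(A-C)$. Hence
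\begin{gather}
A=C+p(C)/\beta^2,\qquad B=\textstyle\sum_kE_k-A-C,\nonumber\\
m^2=AB+(A+B)C-\beta^2-\textstyle\sum_{j<k}E_jE_k .
\label{eq:jac}
\end{gather}
The singlet or decuplet content of the level $E_k$ is the residue of the first diagonal element of the resolvent,
\begin{equation}
\frac{(E_k-B)(E_k-C)-\beta^2}{p'(E_k)} .
\end{equation}
For a given nucleon mixing angle the contents are therefore unique.

It remains to restrict $u$. The shifts $x_\Lambda$ and $x_\Sigma$ equal the respective $B-(N_1+N_2-u)$, and $x_{10}=A_\Sigma-\Delta$. Equations~(\ref{eq:R1}) and~(\ref{eq:R2}) thus make $m_\Lambda$ and $m_\Sigma$ real rational functions of $u$. Their squares must agree with Eq.~(\ref{eq:jac}).

Suppose $p(N_i+y)\ne0$ for some $i$ and for one of the two hyperons. Then $A$ has a pole at $u=N_i$, near which Eq.~(\ref{eq:jac}) gives $m^2=-A^2+O(A)<0$. The agreement cannot be an identity, and so it holds for finitely many $u$.

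Otherwise, for both hyperons, $N_1+y$ and $N_2+y$ are roots of $p$. They are distinct because $\beta\neq0$. Then $A$ equals the third root and $m=0$ for every $u$, so all contents are 0 or 1. This proves the statement.

\subsection{Comparison with the GBE and OGE RCQMs}
\label{sec:test}

The MPS masses come from the full three-quark problem, without projection onto one multiplet. They therefore test the omitted terms. Table~\ref{tab:test} lists the nine masses of each model and the solution in the range~(\ref{eq:dom}).

For the GBE RCQM we find $\alpha_\Lambda=73\%$ and $\alpha_\Sigma=94\%$. The wave functions give a singlet content of 71\% for $\Lambda_-$, an octet content of 72\% for $\Lambda_+$, and $\alpha_\Sigma=94\%$~\cite{MPS}. For the OGE RCQM, whose contents were not published, we obtain 69\% and 100\%.

The $\Xi$ masses have not been used so far. With $w_0=w_1=0$ the lowest $\Xi$ comes out within 4 MeV of the full result in both models. The GBE masses also admit a solution with $c_\Lambda\approx-54$ MeV, but it misses this $\Xi$ by about 120 MeV.

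Alternatively, the two published $\Xi$ masses fix $w_1$ and $w_0$. Both are then below 10 MeV in magnitude. The octet content of the GBE $\Xi_-$ becomes 97\%, which is the value found by MPS.

\section{Classification of Baryon Resonances}

We now insert measured masses~\cite{PDG} for $L=1$. The $J^P=\frac32^-$ states are the most suitable, since their spin mixing is compatible with zero~\cite{GSS}. In MeV we take
\begin{gather}
N=1515,\quad \Delta=1710,\quad \Lambda_-=1519,\nonumber\\
\Lambda_+=1690,\quad \Sigma_-=1675,\quad \Xi_-=1823,\nonumber\\
N'=1675,\quad \Lambda'=1825,\quad \Sigma'=1775 .
\end{gather}
Here $\Xi(1820)$ replaces the unobserved $\Sigma_+$, and we set $w_0=w_1=0$. Equations~(\ref{eq:R1}) and~(\ref{eq:R2}) must be solved together with
\begin{align}
(N+x_\Lambda-\Lambda_-)(\Lambda_+-N-x_\Lambda)&=m_\Lambda^2,\nonumber\\
(N+x_\Sigma-\Sigma_-)(\Delta+x_{10}-\Sigma_-)&=m_\Sigma^2,\nonumber\\
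(N+x_\Xi-\Xi_-)(\Delta+2x_{10}-\Xi_-)&=m_\Sigma^2 .
\end{align}
We follow the branch $m_\Lambda,m_\Sigma\ge0$, on which both RCQMs lie. The solution is, in MeV,
\begin{gather}
x_\Lambda=153.2,\quad x_\Sigma=163.3,\quad x_{10}=137.8,\nonumber\\
m_\Lambda=57.0,\quad m_\Sigma=23.8,\quad y_\Lambda=150,\quad y_\Sigma=100 .
\label{eq:sol}
\end{gather}

To leading accuracy, small changes of the input propagate as
\begin{align}
\delta m_\Sigma\approx{}&\delta\Lambda_+-0.8(\delta\Xi_-+\delta N')+0.4(\delta\Lambda'+\delta\Sigma')\nonumber\\
&+0.5w_0+0.3w_1,\nonumber\\
\delta x_{10}\approx{}&1.3\,\delta\Xi_--\delta\Lambda_+-0.5\,\delta\Sigma_-+0.3\,\delta N'\nonumber\\
&+0.4\,\delta\Lambda'-0.6\,\delta\Sigma'-0.85w_0-0.5w_1 .
\end{align}
We assign independent errors of 10 MeV to $w_0$, $w_1$, and each mass, except for 20 MeV for $\Delta(1700)$. This gives $m_\Sigma=24\pm17$ MeV and $x_{10}=138\pm21$ MeV. These errors are estimates, meant to cover the neglected forces as well. The resulting multiplets are collected in Table~\ref{tab:class}.

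\subsection*{Singlet and octet with $J^P=\frac32^-$}

The $\Lambda(1520)$ is a singlet to $(87\pm8)\%$. This is close to the traditional Gell-Mann--Okubo estimate. It may be compared with 71\% in ref.~\cite{MPS} and with the model values of 83\% and 78\% quoted in ref.~\cite{Klempt}.

The octet-decuplet mixing, which that estimate neglects, is now determined too. Both $\Sigma(1670)$ and $\Xi(1820)$ are octets to 98\%. Within the errors their decuplet admixtures stay below about 10\%.

\subsection*{Decuplet with $J^P=\frac32^-$}

The partners of $\Delta(1700)$ are predicted at $1850\pm30$ MeV ($\Sigma$), $1990\pm40$ MeV ($\Xi$), and $2125\pm60$ MeV ($\Omega$). No $\Omega$ mass has entered the input.

The $\Omega(2012)$ is usually assigned to this decuplet because of its small width. It lies almost two standard deviations below our value. If that assignment is imposed, equal spacing lowers the $\Sigma$ and $\Xi$ to about 1805 and 1910 MeV~\cite{Poly}. The present accuracy does not decide this question.

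\subsection*{Octets with $S=\frac32$ and $J^P=\frac32^-,\frac52^-$}

The $\frac52^-$ $\Xi$ is expected at $1950\pm20$ MeV, in support of the MPS assignment of $\Xi(1950)$. The partners of $N(1700)$ lie 150 MeV ($\Lambda$), 100 MeV ($\Sigma$), and 275 MeV ($\Xi$) above it. The MPS choice of $\Sigma(1910)$ for this octet is disfavored, as it requires $N(1700)$ to lie near the top of its mass range.

\subsection*{Multiplets with $J^P=\frac12^-$}

The same $W$ acts for $J=\frac12$, where the nonstrange masses are 1530, 1610, and 1650 MeV. By Eq.~(\ref{eq:sol}), the eigenvalues of $W$ are 100, 124, and 178 MeV for $\Sigma$, and 264, 275, and 323 MeV for $\Xi$. For any nucleon mixing angle the min-max principle then gives
\begin{equation}
1630\le M_\Sigma\le1828,\qquad 1794\le M_\Xi\le1973
\end{equation}
in MeV, at the central input values and for all three levels of each kind.

There is thus no room for $\Sigma(1560)$, which MPS placed with $N(1535)$. Nor is there room for $\Sigma(1900)$, $\Xi(1620)$, or $\Xi(1690)$. The $\Sigma(1620)$ can only be the lowest level, and not the partner of $N(1650)$.

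With the mixing angle of 0.61 rad quoted in ref.~\cite{GSS}, Eq.~(\ref{eq:tri}) puts the $\Sigma$ levels at 1660, 1740, and 1790 MeV. The middle one is mainly a decuplet, in line with the MPS assignment of $\Sigma(1750)$.

If the free singlet element is adjusted to $\Lambda(1405)$, the other two $\Lambda$ levels fall at 1690 and 1805 MeV. They match $\Lambda(1670)$ and $\Lambda(1800)$, which were not used as input.

\section{Conclusions}

We have determined the flavor contents of a 70-plet from its masses, for arbitrary $SU(3)$-symmetric forces and arbitrary central two-body breaking. Two linear relations tie the mixing elements to the diagonal shifts. They lead to a necessary and sufficient condition on nine masses and, in the range~(\ref{eq:dom}), to a unique solution. With spin mixing the ambiguity remains finite.

The model independence that MPS observed for two interactions thereby takes a precise form. Within this class, and on the same solution branch, equal spectra imply equal flavor contents. The GBE contents are recovered to two percentage points, and measured masses fill all thirty places of the $[70,1^-]$ multiplet.

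Some limitations must be kept in mind. The theory is exact only for an isolated multiplet with the mass operator~(\ref{eq:M}). For the full RCQMs we have a comparison but no error bound. Noncentral symmetry breaking and thresholds are not described, and the latter may matter for $\Lambda(1405)$ and $\Omega(2012)$. The positive-parity assignments, including that of $\Lambda(1810)$, involve overlapping multiplets and have not been treated.

On the experimental side, the most useful addition would be the decuplet $\Sigma$ with $J^P=\frac32^-$. Its mass would complete the nine inputs of section~\ref{sec:nomix} and turn $\Xi(1820)$ into a test. The spins of $\Xi(1950)$, $\Omega(2012)$, and $\Omega(2109)$ would provide further checks.

\begin{table*}
\caption{Inversion of the $L=1$ spectra of ref.~\cite{MPS}. Energies are in MeV. Values in parentheses are the results of the full three-quark calculations in that reference.}
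\label{tab:test}
\begin{ruledtabular}
\begin{tabular}{lll}
&GBE&OGE\\ \hline
$N,\ \Delta,\ N'$&1519, 1642, 1647&1521, 1621, 1690\\
$\Lambda_-,\ \Lambda_+,\ \Lambda'$&1556, 1682, 1778&1628, 1734, 1844\\
$\Sigma_-,\ \Sigma_+,\ \Sigma'$&1677, 1759, 1736&1732, 1784, 1829\\ \hline
$P,\ Q$&$68,\ -79$&$147,\ -104$\\
$c_\Lambda,\ m_\Lambda$&28.8, 56.0&20.1, 49.1\\
$c_\Sigma,\ m_\Sigma$&35.8, 20.0&26.0, 0.0\\
Singlet content of $\Lambda_-$&72.9\% (71\%)&68.9\%\\
Octet content of $\Sigma_-$&93.6\% (94\%)&100\%\\
$\Xi_-$ for $w_0=w_1=0$&1789 (1792)&1897 (1894)\\
$S=\frac32$ $\Xi$ for $w_1=0$&1888 (1881)&1990.5 (1993)\\ \hline
$w_0,\ w_1$ from the two $\Xi$ masses&$7.7,\ -7.0$&$-6.8,\ 2.5$\\
Octet content of $\Xi_-$ with these values&97.1\% (97\%)&99.2\%
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{Classification of the $[70,1^-]$ baryons. Named states are input. Square brackets give predicted masses in MeV, rounded to 5 MeV, followed by an observed candidate where one suggests itself. Superscripts are percentages of the dominant flavor component. The $\frac12^-$ rows use a nucleon mixing angle of 0.61 rad, and $N(1700)$ is taken at 1720 MeV.}
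\label{tab:class}
\begin{ruledtabular}
\begin{tabular}{lllllll}
Multiplet&$J^P$&$N$ or $\Delta$&$\Lambda$&$\Sigma$&$\Xi$&$\Omega$\\ \hline
singlet&$\frac32^-$&&$\Lambda(1520)^{87}$&&&\\
octet&$\frac32^-$&$N(1520)$&$\Lambda(1690)^{87}$&$\Sigma(1670)^{98}$&$\Xi(1820)^{98}$&\\
octet&$\frac32^-$&$N(1700)$&[1870]&[1820]&[1995]&\\
decuplet&$\frac32^-$&$\Delta(1700)$&&$[1850]^{98}$&$[1990]^{98}$&[2125]\\
octet&$\frac52^-$&$N(1675)$&$\Lambda(1830)$&$\Sigma(1775)$&[1950] $\Xi(1950)$&\\ \hline
singlet&$\frac12^-$&&$\Lambda(1405)$&&&\\
octet&$\frac12^-$&$N(1535)$&[1690] $\Lambda(1670)$&[1660] $\Sigma(1620)$&[1820]&\\
octet&$\frac12^-$&$N(1650)$&[1805] $\Lambda(1800)$&[1790]&[1945]&\\
decuplet&$\frac12^-$&$\Delta(1620)$&&[1740] $\Sigma(1750)$&[1885]&[2025]
\end{tabular}
\end{ruledtabular}
\end{table*}

\end{document}
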